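\documentclass[12pt]{article}
\usepackage{amsmath,amsthm,amssymb}

\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}[lemma]{Proposition}
\newtheorem{theorem}[lemma]{Theorem}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Ham}{\mathrm{Ham}}
\newcommand{\supp}{\mathrm{supp}}

\begin{document}

\title{A Short Proof of the Buhovsky--Ostrover Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Buhovsky and Ostrover proved that on a closed symplectic manifold, a
multiple of the $L_\infty$-norm bounds each $C^\infty$-continuous
pseudo-norm on smooth functions that is preserved by Hamiltonian
diffeomorphisms. We derive their theorem from three explicit
identities, using only calculus and Darboux charts. The argument
involves no duality, no rearrangement of measurable sets, and no
subdivision into small cubes.
\end{abstract}

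\section{Introduction and Main Result}

The group of Hamiltonian diffeomorphisms of a closed symplectic
manifold carries essentially one bi-invariant Finsler metric, namely
Hofer's metric. This note gives a short proof of the upper bound on
which this uniqueness rests.

Throughout, $(M,\omega)$ is a closed symplectic manifold of dimension
$2n$, and $\Ham(M,\omega)$ is the group of time-one maps of its
Hamiltonian flows. The Lie algebra of this group is viewed as the space
$$ \mathcal A=\Bigl\{ f\in C^\infty(M) \ \Big| \ \int_M f\,\omega^n=0 \Bigr\}. $$
A pseudo-norm (that is, a seminorm) $\|\cdot\|$ on $\mathcal A$ or on
$C^\infty(M)$ is called {\it invariant} if $\|f\circ\phi\|=\|f\|$ for
all $f$ and all $\phi\in\Ham(M,\omega)$. It assigns the length
$\int_0^1\|H_t\|\,dt$ to the path generated by $H_t\in\mathcal A$, and
so defines a bi-invariant pseudo-distance on the group.

For the $L_\infty$-norm this pseudo-distance is non-degenerate, by the
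work of Hofer~\cite{H}, Polterovich~\cite{P}, and Lalonde and
McDuff~\cite{LM}. For the $L_p$-norms with $p<\infty$ it is zero, as
shown by Eliashberg and Polterovich~\cite{EP}. Ostrover and
Wagner~\cite{OW} proved that it is zero for every invariant norm that is
bounded by a multiple of the $L_\infty$-norm without being equivalent to
it. The uniqueness of Hofer's metric up to equivalence, among metrics
generated by $C^\infty$-continuous invariant norms, follows by combining
their result with the theorem that we reprove here.

\begin{theorem}[Buhovsky--Ostrover~\cite{BO}] \label{thm-main}
Suppose that $(M,\omega)$ is a closed symplectic manifold, and that
$\|\cdot\|$ is an invariant pseudo-norm on $\mathcal A$, continuous in
the $C^\infty$-topology. Then there is a constant $C$ such that
$\|f\|\leq C\|f\|_\infty$ for all $f\in\mathcal A$.
\end{theorem}

We know of three earlier proofs. The original one~\cite{BO} treats
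dimension two by a decomposition into radial functions, and reaches
higher dimensions through Fourier series, Taylor expansions on a fine
grid, and permutations of small cubes. The simplest so far is due to
Lempert~\cite{L}. He uses the Hahn--Banach theorem to write the
pseudo-norm as a supremum of distributions, and regularizes these chart
by chart. He then bounds the resulting densities in $L_1$ by averaging
over measure-preserving rearrangements, which are approximated by
Hamiltonian diffeomorphisms by means of Katok's Basic Lemma~\cite{K}.
Finally, Buhovsky and Stoki\'c~\cite{BS} showed, for connected $M$, that
every $f\in\mathcal A$ with $\|f\|_\infty\leq1$ is a sum of a bounded
number of Hamiltonian pullbacks of any fixed non-zero element of
$\mathcal A$. Their argument involves a small denominators problem and a
subdivision into small cubes.

The proof below needs none of these tools and relies on no result from
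the papers just cited. It is aimed at Theorem~\ref{thm-main} only. We do
not recover the invariance under rearrangements proved in~\cite{L}, nor
the removal of the continuity assumption achieved in~\cite{BS}.

\medskip
\noindent{\bf Structure of the paper:} Section~\ref{sec-outline}
explains the idea and its relation to earlier work.
Section~\ref{sec-local} establishes the estimate for functions with
small support, and Section~\ref{sec-global} deduces
Theorem~\ref{thm-main}.

\medskip
\noindent{\bf Notations:} For $H\in C^\infty(M)$, the vector field $X_H$
is defined by $i_{X_H}\omega=-dH$. Its flow is $\phi_H^t$, and
$\phi_H=\phi_H^1$. Recall that $H\circ\phi_H^t=H$. We put
$$ \Delta_H\, g=g-g\circ\phi_H , $$
and write $m(H)$ for the composition of $H$ with a function
$m:\R\to\R$. A map $\phi$ {\it displaces} a set $E$ if
$\phi(E)\cap E=\emptyset$. The open ball of radius $r$ about the origin
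of the standard symplectic $\R^{2n}$ is denoted by $B_r$.

\section{Outline of the Proof} \label{sec-outline}

The proof has three steps, each based on one identity.

\medskip
\noindent{\bf Functions of a Hamiltonian:} If the flow of $H$ is run for
a time that depends on the value of $H$, the result is still a
Hamiltonian diffeomorphism. Averaging over such maps gives
$$ \|m(H)\,\Delta_H\, g\|\leq 6\|g\| \quad\text{whenever } |m|\leq1 $$
(Lemma~\ref{lem-multiplier}). No derivative of $m$ enters this bound, so
$m$ may oscillate as fast as we like.

\medskip
\noindent{\bf Arbitrary functions:} Any $f$ with $\|f\|_\infty<1$ can be
written as
$$ f=\sin(K/\epsilon-H/\epsilon), \quad\text{where } K=H+\epsilon\arcsin f. $$
The subtraction formula for the sine then expresses $f$ through bounded
functions of $H$ and of the nearby Hamiltonian $K$. If $f$ has small
support, displaced by $\phi_H$, the first step applied to $K$ and then
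to $H$ bounds $\|\Delta_H f\|$ (Proposition~\ref{prop-difference}).

\medskip
\noindent{\bf Removing the difference:} In a Darboux chart, the second
step controls the difference between $f$ and its translates. An average
of these translates is the convolution of $f$ with a fixed smooth
function, and its pseudo-norm is at most a multiple of $\|f\|_\infty$.

\medskip
Several ingredients are borrowed. The reduction to a local statement in
Section~\ref{sec-global} follows~\cite{BO}. Averages of pullbacks are
used in~\cite{BO} (over rotations) and in~\cite{L} (over local
translations, as in our third step). Absorbing a given function into one
with a much larger gradient is a device found in both~\cite{BO}
and~\cite{BS}. The formula for the flow of a function of $H$ is
classical, and the use of displacement with two nested differences
resembles the commutator trick of~\cite{EP}. To our knowledge, what is
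new is Lemma~\ref{lem-multiplier} and its combination with the
subtraction formula.

\section{A Local Version of the Theorem} \label{sec-local}

In this section $\|\cdot\|$ is an invariant pseudo-norm on all of
$C^\infty(M)$, continuous in the $C^\infty$-topology. Continuity is used
only as follows. If $g_t(x)$ is smooth in $(t,x)$, where $t$ ranges over
a compact box $P\subset\R^k$, then $t\mapsto\|g_t\|$ is continuous and
\begin{equation} \label{eq-integral}
\Bigl\|\int_P g_t\,dt\Bigr\|\leq\int_P\|g_t\|\,dt .
\end{equation}
Indeed, the triangle inequality gives this for Riemann sums, and the
Riemann sums of $\int_P g_t\,dt$ converge in the $C^\infty$-topology.

\begin{theorem} \label{thm-local}
For each point of $M$ there are an open neighborhood $U$ and a constant
$C$ such that $\|f\|\leq C\|f\|_\infty$ for all $f\in C_c^\infty(U)$.
\end{theorem}

We deduce this from the next proposition, which is proved in
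Subsection~\ref{subsec-difference}.

\begin{proposition} \label{prop-difference}
Let $f,u,H\in C^\infty(M)$. Assume that $u=1$ on $\supp(f)$, and that
$\phi_H$ displaces $\supp(u)$. Then
$$ \|\Delta_H f\|\leq 72\,\|u\|\,\|f\|_\infty . $$
\end{proposition}

\begin{proof}[{\bf Proof of Theorem~\ref{thm-local}}]
Use a Darboux chart centered at the given point to identify a
neighborhood of it with a ball $B_{5r}$. Functions in
$C_c^\infty(B_{5r})$ are extended by zero, to $M$ or to $\R^{2n}$ as
needed. Put
$$ U=B_{r/2}, \qquad A=\{a\in\R^{2n} \mid 2r<|a|<3r\}. $$
Fix $u\in C_c^\infty(B_r)$ with $u=1$ on $U$, and a non-negative
$\rho\in C_c^\infty(A)$ with $\int\rho(a)\,da=1$.

Let $f\in C_c^\infty(U)$ and $a\in A$. Choose $H\in C_c^\infty(B_{5r})$
that agrees on $B_{4r}$ with the linear function whose Hamiltonian
vector field is $-a$. The balls $ta+B_r$, $0\leq t\leq1$, lie in
$B_{4r}$, so $\phi_H$ maps $a+B_r$ onto $B_r$ by translation. Hence
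$f\circ\phi_H=f(\cdot-a)$. Moreover, $\phi_H$ displaces $B_r$, because
$\phi_H^{-1}(B_r)=a+B_r$ is disjoint from $B_r$.
Proposition~\ref{prop-difference} therefore gives
$$ \|f-f(\cdot-a)\|\leq 72\,\|u\|\,\|f\|_\infty \quad\text{for all } a\in A. $$
Since convolution is commutative,
\begin{equation} \label{eq-convolution}
f=\int_A\rho(a)\bigl(f-f(\cdot-a)\bigr)\,da+\int_U f(y)\,\rho(\cdot-y)\,dy .
\end{equation}
Both integrands are smooth families of functions in
$C_c^\infty(B_{4r})$, and they vanish for parameters outside compact
subsets of $A$ and of $U$ respectively. Thus~\eqref{eq-integral}
applies, and
$$ \|f\|\leq\Bigl(72\,\|u\|+\int_U\|\rho(\cdot-y)\|\,dy\Bigr)\|f\|_\infty . $$
The factor in parentheses does not depend on $f$. It is finite because
$y\mapsto\|\rho(\cdot-y)\|$ is continuous on $B_r\supset\overline U$.
\end{proof}

\subsection{Proof of Proposition~\ref{prop-difference}} \label{subsec-difference}

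We use the following lemma, whose proof is given in
Subsection~\ref{subsec-multiplier}.

\begin{lemma} \label{lem-multiplier}
For all $g,H\in C^\infty(M)$ and every smooth $m:\R\to[-1,1]$,
$$ \|m(H)\,\Delta_H\, g\|\leq 6\,\|g\| . $$
\end{lemma}

By homogeneity, it suffices to prove that $\|\Delta_H f\|\leq72\|u\|$
when $\|f\|_\infty<1$. In this case $\arcsin f$ is smooth, and we set
$$ K=H+\epsilon\arcsin f . $$
As $\epsilon\to0$, the map $\phi_K$ tends uniformly to $\phi_H$. Fix
$\epsilon>0$ so small that $\phi_K$ also displaces the compact set
$\supp(u)$. (This choice depends on $f$, but none of the bounds below
involves $\epsilon$.) On $\supp(f)$ we then have $u=1$ and
$u\circ\phi_K=0$. Consequently,
\begin{equation} \label{eq-sine}
\begin{split}
f=f\cdot\Delta_K u&=\sin(K/\epsilon-H/\epsilon)\,\Delta_K u\\
 &=\cos(H/\epsilon)\,g_1-\sin(H/\epsilon)\,g_2 ,
\end{split}
\end{equation}
where
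$$ g_1=\sin(K/\epsilon)\,\Delta_K u, \qquad g_2=\cos(K/\epsilon)\,\Delta_K u . $$
Lemma~\ref{lem-multiplier}, applied with the Hamiltonian $K$, shows that
$\|g_1\|,\|g_2\|\leq6\|u\|$. Since $H\circ\phi_H=H$, it follows
from~\eqref{eq-sine} that
$$ \Delta_H f=\cos(H/\epsilon)\,\Delta_H\, g_1-\sin(H/\epsilon)\,\Delta_H\, g_2 . $$
Applying the lemma again, now with the Hamiltonian $H$, we obtain
$$ \|\Delta_H f\|\leq6\|g_1\|+6\|g_2\|\leq72\|u\| , $$
as required. \qed

\subsection{Proof of Lemma~\ref{lem-multiplier}} \label{subsec-multiplier}

Let $s:\R\to\R$ be smooth, and let $S$ be a primitive of $s$. Then
$X_{S(H)}=s(H)X_H$. As $H$ is constant along the flow lines of $X_H$,
the time-one map of $S(H)$ is $x\mapsto\phi_H^{\,s(H(x))}(x)$. Every map
of this form therefore belongs to $\Ham(M,\omega)$.

Fix a smooth $\sigma:\R\to\R$ that equals $0$ on $(-\infty,0]$ and $1$
on $[1,\infty)$. By the previous paragraph,
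$$ \psi_t(x)=\phi_H^{\,\sigma(t+m(H(x)))}(x), \qquad t\in\R, $$
is a smooth family of Hamiltonian diffeomorphisms. We claim that
\begin{equation} \label{eq-multiplier}
m(H)\,\Delta_H\, g=\int_{-1}^{2}\bigl(g\circ\phi_H^{\,\sigma(t)}-g\circ\psi_t\bigr)\,dt .
\end{equation}
To check this at a point $x\in M$, put $c=m(H(x))$ and
$G(t)=g\bigl(\phi_H^{\,\sigma(t)}(x)\bigr)$. Then $G(t)=g(x)$ for
$t\leq0$, and $G(t)=g(\phi_H(x))$ for $t\geq1$. Since $|c|\leq1$, the
value at $x$ of the right-hand side of~\eqref{eq-multiplier} is
\begin{align*}
\int_{-1}^{2}\bigl(G(t)-G(t+c)\bigr)\,dt
 &=\int_{-1}^{-1+c}G(t)\,dt-\int_{2}^{2+c}G(t)\,dt\\
 &=c\,g(x)-c\,g(\phi_H(x)),
\end{align*}
which proves the claim. By invariance, the integrand
in~\eqref{eq-multiplier} has pseudo-norm at most $2\|g\|$. The interval
of integration has length $3$, so the lemma follows
from~\eqref{eq-integral}. \qed

\section{Proof of Theorem~\ref{thm-main}} \label{sec-global}

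Extend the given pseudo-norm from $\mathcal A$ to $C^\infty(M)$ by the
rule $\|f\|:=\|f-\bar f\|$, where $\bar f$ is the mean value of $f$ with
respect to $\omega^n$. The extension is continuous in the
$C^\infty$-topology, and it is invariant because Hamiltonian
diffeomorphisms preserve $\omega^n$.

By Theorem~\ref{thm-local} and compactness, $M$ is covered by open sets
$U_1,\ldots,U_N$ such that $\|\cdot\|\leq C_i\|\cdot\|_\infty$ on
$C_c^\infty(U_i)$, for some constants $C_i$. Let
$\chi_1,\ldots,\chi_N:M\to[0,1]$ be a smooth partition of unity
subordinate to this cover. For every $f\in\mathcal A$,
$$ \|f\|\leq\sum_{i=1}^N\|\chi_i f\|\leq\sum_{i=1}^N C_i\|\chi_i f\|_\infty
   \leq\Bigl(\sum_{i=1}^N C_i\Bigr)\|f\|_\infty , $$
which is the required bound. \qed

\end{document}
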